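\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\up}{\overline{e}_\tau}
\newcommand{\lo}{\underline{e}_\tau}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title[Coverage Bounds for Transfer Errors]{A Short Proof of Corrected
Coverage Bounds for Transfer Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrews, Fudenberg, Lei, Liang, and Wu forecast a model's error in a new domain
from quantiles of its errors across observed domains. This note bounds the
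coverage of their intervals by a half-page argument that compares each endpoint
with its most extreme leave-one-domain-out version. Their main theorem is false
as printed, so the result proved here is a corrected one, for the same intervals
and under the same hypotheses. It contains their one-sided guarantees for
exchangeable domains and for bounded likelihood ratios, and improves their upper
bounds for exchangeable domains. Counterexamples show that each correction is
needed.
\end{abstract}
\maketitle

\section{Introduction}

An economist who fits a model to one subject pool and applies it to another
would like to know in advance how large the error may be. \citet{AFLLW},
henceforth AFLLW, propose to compute the error for every possible transfer among
the domains already observed, and to report two quantiles of the results. Their
main result, Theorem 1, bounds the coverage of the one-sided and two-sided
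intervals from below and from above. It allows the new domain to come from a
shifted distribution, and their Proposition 1 and Claim 1 are the special case
of no shift.\footnote{References are to the version of arXiv:2202.04796 in which
Theorem 1 appears in Section 4.1 and the main application reports 86\%
intervals. Theorem 1, Proposition 1, Claim 1, and Corollary 1 below correspond
to their results of the same names.}

This note derives all four kinds of bound from one observation. Put the new
domain together with the observed ones, delete each domain in turn, and
recompute the endpoint. The smallest of these numbers is at most the reported
endpoint, and it does not depend on which domain is new. Its coverage can
therefore be found by symmetry.

I do not prove the theorem exactly as printed, because \emph{the printed
statement is false}. Example~\ref{ex:two} has three i.i.d.\ observed domains and
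an interval whose coverage is zero, although the theorem promises $1/6$. Under
distribution shift, each of the other three inequalities can fail as well. Two
corrections are needed. The two-sided guarantee must pay the finite-sample loss
at both endpoints, and the weight of the new domain must be replaced by the
largest weight of any domain.

Section~\ref{sec:framework} sets up the problem. Section~\ref{sec:baseline}
treats exchangeable domains and explains the idea of the proof.
Section~\ref{sec:shift} states the general theorem and compares it with the
printed one, and Section~\ref{sec:application} recomputes the guarantees in
AFLLW's application. Appendix~\ref{app:proofs} contains the whole proof of the
theorem, which uses no outside result. Appendix~\ref{app:sharp} serves only to
show that the corrections cannot be avoided.

\subsection{Related Literature}

The closest argument is AFLLW's own, and I know of no other proof or correction
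of their theorem. Their Section 3.2 sketches a count for the one-sided
exchangeable bound. Their Appendix A.3 writes the distribution of all errors as
a mixture in which the observed errors form one component, and
\eqref{eq:dominate} below is this decomposition, used for every deleted domain.
The present proof dispenses with their weighted random permutations, their
enumeration of tuples, their mixture lemma, and their separate estimate of atoms
for the upper bounds. I recall the two-sided constant in
Proposition~\ref{prop:base} from an earlier draft of their paper. I have not
been able to confirm this, and claim no priority for that constant.

Comparing a feasible threshold with a symmetric but infeasible one is a standard
device in conformal inference \citep{VGS,CRC}. Lemma~\ref{lem:swap} is a form of
the weighted exchangeability identity of \citet{TBCR}. When each observation has
a single score, coverage losses governed by the largest weight appear in
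\citet{BB} and \citet[Appendix A.2]{Choi}. \citet{DY} and \citet{LYLZ} study
prediction under general symmetries and for exchangeable arrays. The
contributions here are the use of the extreme leave-one-out quantile to obtain
all four bounds at once, the corrected statement under shift, and the
counterexamples.

\section{Framework}\label{sec:framework}

\subsection{Transfer errors}

Fix integers $n>r\ge1$. Each domain $d\in\{1,\dots,n+1\}$ has a sample $S_d$. A
\emph{pair} $(\T,d)$ consists of a tuple $\T=(t_1,\dots,t_r)$ of training
domains and a target domain $d$, all distinct. Its \emph{transfer error} is
\[
e_{\T,d}=\phi(S_{t_1},\dots,S_{t_r},S_d,\xi_{\T,d}),
\]
where $\phi$ is a fixed measurable real function. The optional noise array $\xi$
is independent of the samples, and its law is unchanged when the domains are
relabeled. This allows one common random seed, one seed per training tuple, or
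one seed per pair.

The \emph{data} are the $n+1$ samples together with the noise, and relabeling
acts on both. A function of the data is \emph{symmetric} if no relabeling
changes it.

\subsection{The forecasting problem}

The analyst sees the metadata $\bM=(S_1,\dots,S_n)$ and the \emph{pooled
errors}, which are the errors of all pairs within $\{1,\dots,n\}$. The quantity
to be forecast is
\[
e^*=e_{\bT,n+1},
\]
where $\bT$ is a uniformly random training tuple from $\{1,\dots,n\}$,
independent of the data.

\section{The Exchangeable Baseline}\label{sec:baseline}

In this section $S_1,\dots,S_{n+1}$ are exchangeable, for example i.i.d.

\subsection{Procedure}

For $\tau\in(0,1)$ and a finitely supported distribution $F$, define
\[
\up(F)=\inf\{b:F(-\infty,b]\ge\tau\},\qquad
\lo(F)=\sup\{b:F[b,\infty)\ge\tau\}.
\]
Both are atoms of $F$. The analyst evaluates them at the empirical distribution
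$F_\bM$ of the pooled errors. I then omit the argument and write
$I_\tau=[\lo,\up]$ for the forecast interval.

\subsection{Results}

The first result guarantees coverage.

\begin{proposition}\label{prop:base}
For every $\tau\in(0,1)$,
\[
\P(e^*\le\up)\ge\tau\,\frac{n-r}{n+1},\qquad
\P(e^*\in I_\tau)\ge2\tau\,\frac{n-r}{n+1}-1.
\]
\end{proposition}

The second limits how conservative the intervals can be.

\begin{claim}\label{claim:upper}
Suppose that $e^*$ almost surely differs from every pooled error. Then
\[
\P(e^*\le\up)\le\tau\,\frac{n-r}{n+1}+\frac{r+1}{n+1},
\]
and, for $\tau\ge1/2$,
\[
\P(e^*\in I_\tau)\le(2\tau-1)\frac{n-r}{n+1}+\frac{r+1}{n+1}.
\]
\end{claim}

The one-sided guarantee is exactly AFLLW's. Claim~\ref{claim:upper} removes the
term $(n-r)!/(n+1)!$ from their upper bounds and permits ties among the pooled
errors.\footnote{AFLLW do not impose $\tau\ge1/2$. For $\tau<1/2$, however,
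$I_\tau$ has at most one point, and their two-sided upper bound is negative for
large $n$.} Their two-sided guarantee is $(2\tau-1)(n-r)/(n+1)$, which exceeds
the one above by $(r+1)/(n+1)$. It does not hold.

\begin{example}[The printed two-sided guarantee fails]\label{ex:two}
Let $r=1$, and let the samples be i.i.d.\ single outcomes $X_d$, uniform on
$(0,1)$. A model that always predicts zero has absolute error $e_{t,d}=X_d$.
Take $n=3$ and $\tau=2/3$. Both endpoints equal the median of $X_1,X_2,X_3$, so
the interval covers $e^*=X_4$ with probability $0$. The printed guarantee is
$\frac13\cdot\frac24=\frac16$.

More generally, suppose $\tau>1/2$ and $\tau n$ is an integer. The endpoints are
then the order statistics of ranks $n+1-\tau n$ and $\tau n$, so
\[
\P(e^*\in I_\tau)=\frac{(2\tau-1)n-1}{n+1}<(2\tau-1)\frac{n-1}{n+1}.
\]
This includes $n=20$ and $\tau=0.95$.
\end{example}

In fact no fixed fraction of the difference $(r+1)/(n+1)$ can be recovered.

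\begin{proposition}\label{prop:sharp}
Fix $r\ge1$, $\tau\in(1/2,1)$, and $\delta>0$. There is a model with i.i.d.\
samples and no ties in which, for all large $n$,
\[
\P(e^*\le\up)\le\tau\,\frac{n-r}{n+1}+\frac{\delta}{n},\qquad
\P(e^*\in I_\tau)\le2\tau\,\frac{n-r}{n+1}-1+\frac{2\delta}{n}.
\]
\end{proposition}

For the idea behind Proposition~\ref{prop:base}, take $r=1$ and arrange the
errors of all $n+1$ domains in a matrix. Given the unordered samples, $e^*$ is a
uniformly drawn off-diagonal cell. Let $q_k$ be the $\tau$th quantile of the
cells left after deleting row and column $k$, so that the analyst reports
$q_{n+1}$. Every deletion leaves a fraction $(n-1)/(n+1)$ of the cells. Hence at
least a fraction $\tau(n-1)/(n+1)$ of all cells lie at or below $\min_kq_k$, and
this threshold is the same whichever cell is drawn.

This also locates the gap in AFLLW's proof. After conditioning on the unordered
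samples, they apply their mixture lemma as though the pooled distribution and
its mixture weight were fixed. In general both depend on which sample is the
target, and so does $e^*$. Taking the minimum removes that dependence.

\section{Distribution Shift}\label{sec:shift}

Now let $S_1,\dots,S_n$ be i.i.d.\ from $\mu$, and let $S_{n+1}$ be drawn
independently from $\nu$, with likelihood ratio $\omega=d\nu/d\mu$. Take
$\omega>0$, as is needed for AFLLW's weights to be defined almost surely. The
proof uses only the following property of the law $\P$ of the data:
\begin{equation}\label{eq:model}
d\P=\omega(S_{n+1})\,d\P_0\quad
\text{for a measure $\P_0$ that is invariant under relabeling.}
\end{equation}
Here $\P_0$ draws all $n+1$ samples from $\mu$. Property \eqref{eq:model} also
covers dependent samples that are weighted exchangeable, and
Section~\ref{sec:baseline} is the case $\omega\equiv1$.

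\subsection{The likelihood ratio is known}

The analyst now computes $\up$, $\lo$, and $I_\tau$ from the distribution
$F^\omega_\bM$ that gives each pooled error $e_{\T,d}$ mass proportional to
$\omega(S_d)$. Define
\[
w_k=\frac{\omega(S_k)}{\sum_{j=1}^{n+1}\omega(S_j)},\qquad
\kappa=\frac{n-r}{n}\,\E\Big[1-\max_{k\le n+1}w_k\Big].
\]

\begin{theorem}\label{thm:main}
Under \eqref{eq:model}, for every $\tau\in(0,1)$,
\[
\P(e^*\le\up)\ge\tau\kappa,\qquad \P(e^*\in I_\tau)\ge2\tau\kappa-1.
\]
If $e^*$ almost surely differs from every pooled error, then also
\[
\P(e^*\le\up)\le1-(1-\tau)\kappa,
\]
and, for $\tau\ge1/2$,
\[
\P(e^*\in I_\tau)\le1-2(1-\tau)\kappa.
\]
\end{theorem}

The printed theorem is expressed through
\[
\kappa'=\frac{n-r}{n}\,\E[1-w_{n+1}],\qquad
\eta=\frac{(n-r)!}{n!}\,\E\Big[\max_{k\le n}w_k\Big].
\]
Table~\ref{tab:compare} settles each of its four inequalities. When
$\omega\equiv1$, both $\kappa$ and $\kappa'$ equal $(n-r)/(n+1)$.

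\begin{table}[ht]
\centering\small
\begin{tabular}{lllcc}
\toprule
 & & & \multicolumn{2}{c}{Printed bound valid?}\\
Bound & Printed & Theorem~\ref{thm:main} & $\omega\equiv1$ & all $\omega$\\
\midrule
One-sided, lower & $\tau\kappa'$ & $\tau\kappa$ & yes & no\\
Two-sided, lower & $(2\tau-1)\kappa'$ & $2\tau\kappa-1$ & no & no\\
One-sided, upper & $1-(1-\tau)\kappa'+\eta$ & $1-(1-\tau)\kappa$ & yes & no\\
Two-sided, upper & $1-2(1-\tau)\kappa'+\eta$ & $1-2(1-\tau)\kappa$ & yes & no\\
\bottomrule
\end{tabular}
\medskip
\caption{Printed and corrected bounds. The last row takes $\tau\ge1/2$.}
\label{tab:compare}
\end{table}

The target's own weight is the wrong quantity because an important kind of
domain may be missing from the metadata.

\begin{example}[The printed one-sided guarantee fails under shift]
Take $n=1000$, $r=1$, and $\tau=0.99$. A domain is \emph{rare} with probability
$1/1000$ under $\mu$ and $1/10$ under $\nu$, and its sample records only whether
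it is rare. The error is $1$ for a rare target and $0$ otherwise.

Here $\omega=100$ on rare domains and $\omega=100/111>0.9$ on the others. Thus
$w_{n+1}<0.1$ for a rare target and $w_{n+1}<0.001$ otherwise, which gives
$\E[w_{n+1}]<0.011$. The printed guarantee therefore exceeds
$0.99\cdot0.999\cdot0.989>0.978$. But $\up=0$ whenever no observed domain is
rare, so
\[
\P(e^*\le\up)\le1-0.1\cdot0.999^{1000}<0.964.
\]
\end{example}

The next result shows that $\kappa$ gives the right leading-order correction in
both one-sided bounds. For models indexed by $n$ and $\varepsilon$, write
$x\approx y$ if $\limsup_{n\to\infty}|x-y|=O(\varepsilon^3)$ as
$\varepsilon\to0$.

\begin{proposition}\label{prop:shift}
Fix $r\ge1$ and $\tau\in(1/2,1)$. There are two families of models with
independent samples and no ties, in both of which
$\kappa\approx1-\varepsilon^2$, $\kappa'\approx1$, and $\eta\approx0$. In the
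first, $\P(e^*\le\up)\approx\tau\kappa$. In the second,
\[
\P(e^*\le\up)\approx1-(1-\tau)\kappa,\qquad
\P(e^*\in I_\tau)\approx2\tau-1+(1-\tau)\varepsilon^2.
\]
Consequently, for small $\varepsilon$ and large $n$, the first family violates
the printed one-sided lower bound and the second violates both printed upper
bounds.
\end{proposition}

\subsection{The likelihood ratio is unknown but bounded}

For $\Gamma\ge1$, let $\up(\Gamma)$ be the supremum of $\up$, and $\lo(\Gamma)$
the infimum of $\lo$, over weight functions with values in
$[\Gamma^{-1},\Gamma]$.

\begin{corollary}\label{cor:bounded}
If $\Gamma^{-1}\le\omega\le\Gamma$, then
\[
\P\big(e^*\le\up(\Gamma)\big)\ge\tau\,\frac{n-r}{n+\Gamma^2},\qquad
\P\big(e^*\in[\lo(\Gamma),\up(\Gamma)]\big)\ge2\tau\,\frac{n-r}{n+\Gamma^2}-1.
\]
\end{corollary}

The one-sided bound is again exactly AFLLW's, so replacing $\kappa'$ by $\kappa$
costs nothing here. Their two-sided bound fails at $\Gamma=1$ by
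Example~\ref{ex:two}.

\section{Application}\label{sec:application}

AFLLW forecast errors in predicted certainty equivalents with $r=1$ and
$\tau=0.95$. Their reported endpoints are unaffected, as are comparisons of
those endpoints across models. Only the guaranteed two-sided levels change. By
Proposition~\ref{prop:base}, the printed level is restored by using
$\tau'=\tau+\frac{r+1}{2(n-r)}$ in place of $\tau$, provided $\tau'<1$.

\begin{center}
\begin{tabular}{cccc}
\toprule
$n$ & Printed level & Level proved here & $\tau'$, rounded up\\
\midrule
44 & 86\% & 81.5\% & 0.974\\
30 & 84\% & 77.7\% & 0.985\\
24 & 83\% & 74.8\% & 0.994\\
\bottomrule
\end{tabular}
\end{center}

\begin{example}[Exchangeability does not give 86\% at $n=44$]
Assign types $\sigma_d$ to $45$ domains in uniformly random order, with two of
type $1$, two of type $-1$, and the rest of type $0$. Let $e_{t,d}=2\sigma_t$ if
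$\sigma_t\ne0$, and $e_{t,d}=\sigma_d$ otherwise. There are $1892$ pooled
errors, so $e^*>\up$ whenever at most $94$ of them are at least $e^*$. If
$e^*=2$, at most $2\cdot43=86$ are. If $e^*=1$, only one observed domain has
type $1$, and again at most $86$ are. Negative values are missed in the same
way. Coverage is thus at most $\P(e^*=0)=\frac{41\cdot40}{45\cdot44}<0.83$.
\end{example}

\section{Conclusion}

The coverage of a pooled quantile is controlled by its extreme
leave-one-domain-out versions. This one comparison gives lower and upper bounds,
with or without distribution shift, and it explains both corrections. The
extreme may come from deleting any domain, so the largest weight enters. The two
endpoints may owe their extremes to different domains, so each incurs its own
loss.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Notation}

Hold the data fixed. Draw $d\in\{1,\dots,n+1\}$ with probability $w_d$, and then
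draw $\T$ uniformly from the other $n$ domains. Let $H$ be the law of
$e_{\T,d}$, and let $F_k$ be its law given that the pair $(\T,d)$ omits domain
$k$.

For every $d\ne k$, the tuple $\T$ omits $k$ with probability $(n-r)/n$. So the
pair omits $k$ with probability $\lambda_k=\frac{n-r}{n}(1-w_k)$, and
\begin{equation}\label{eq:dominate}
H\ge\lambda_kF_k\quad\text{as measures, for every }k.
\end{equation}
Each pair is drawn with probability proportional to $\omega(S_d)$, so
$F_{n+1}=F^\omega_\bM$. By definition, $\kappa=\E[\min_k\lambda_k]$.

\subsection{Proofs of Proposition~\ref{prop:base} and Claim~\ref{claim:upper}}

Apply Theorem~\ref{thm:main} with $\omega\equiv1$, for which
$\kappa=(n-r)/(n+1)$. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:bounded}}

\begin{lemma}\label{lem:swap}
If $q$ is a symmetric function of the data, then
$\P(e^*\le q)=\E\big[H(-\infty,q]\big]$.
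\end{lemma}

\begin{proof}
Among the pairs with target $d$, let $a_d$ be the fraction whose error is at
most $q$. Swapping the labels $d$ and $n+1$ exchanges $a_d$ with $a_{n+1}$. It
preserves $\P_0$ and the product $w_d\,\omega(S_{n+1})$. By \eqref{eq:model},
therefore, $\E[w_da_{n+1}]=\E[w_da_d]$. Sum over $d$. The left side becomes
$\E[a_{n+1}]=\P(e^*\le q)$, and the right side becomes
$\E\big[H(-\infty,q]\big]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(Q,t)$ be either $(\up,\tau)$ or $(\lo,1-\tau)$. In both cases $Q(F)$ is a
$t$-quantile of $F$, meaning that
\[
F(-\infty,Q(F)]\ge t,\qquad F[Q(F),\infty)\ge1-t.
\]
Relabeling permutes the $F_k$, so $q=\min_kQ(F_k)$ is symmetric. Apply
Lemma~\ref{lem:swap}, and then \eqref{eq:dominate} at an index attaining this
minimum:
\[
\P\big(e^*\le Q(F_{n+1})\big)\ \ge\ \P(e^*\le q)\ =\ \E\big[H(-\infty,q]\big]
\ \ge\ t\,\E\big[\min_k\lambda_k\big]\ =\ t\kappa.
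\]
The same argument with the real line reversed, using $\max_kQ(F_k)$, gives
$\P(e^*\ge Q(F_{n+1}))\ge(1-t)\kappa$.

Thus $\{e^*\le\up\}$ and $\{e^*\ge\lo\}$ each have probability at least
$\tau\kappa$, and their intersection has probability at least $2\tau\kappa-1$.
These are the lower bounds.

Likewise $\{e^*\ge\up\}$ and $\{e^*\le\lo\}$ each have probability at least
$(1-\tau)\kappa$. If $e^*$ differs from every pooled error, the same holds for
$\{e^*>\up\}$ and $\{e^*<\lo\}$. This gives the one-sided upper bound. For
$\tau>1/2$, two half-lines of mass at least $\tau$ must meet, so $\lo\le\up$.
The last two events are then disjoint, which gives the two-sided upper bound.
For $\tau=1/2$ we have $\lo\ge\up$, so the coverage is zero and the bound is
trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Every $w_k$ is at most $\Gamma^2/(n+\Gamma^2)$, so
$\kappa\ge(n-r)/(n+\Gamma^2)$. The intervals in the corollary contain those
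built from the true $\omega$.
\end{proof}

\section{Sharpness}\label{app:sharp}

\subsection{Proof of Proposition~\ref{prop:sharp}}

The construction arranges that an error near the upper endpoint occurs only when
the target is a domain whose deletion removes mostly large errors.

Fix a small $\varepsilon>0$. Let $S_d=(\sigma_d,U_d)$, where the type $\sigma_d$
equals $-1,0,1$ with probabilities $\varepsilon,1-2\varepsilon,\varepsilon$, and
$U_d$ is independently uniform on $(0,1)$. Let $V_{\T,d}$ be the fractional part
of $U_d+2U_{t_1}+\dots+(r+1)U_{t_r}$. It is uniform, even given all the types
and any one $U_k$. Distinct pairs give linearly independent integer forms, so
the $V_{\T,d}$ are pairwise independent. Obtain $e_{\T,d}$ by applying to
$V_{\T,d}$ the quantile function of the following continuous law:
\begin{itemize}
\item if $\sigma_d\ne0$, the law of $\sigma_d$ times a uniform variable on
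$(2-\varepsilon,3-\varepsilon)$;
\item if $\sigma_d=0$ and $t$ is the first training domain of nonzero type, the
law of $\sigma_t$ times a uniform variable on $(2,3)$;
\item if all types in the pair are zero, the mixture of the uniform laws on
$(-3,-2)$, $(-1,1)$, and $(2,3)$ with weights $\beta,1-2\beta,\beta$.
\end{itemize}
Almost surely there are no ties. An error lies in $(1,2]$ with probability
$\varepsilon^2$, and only if its target has type $1$. It exceeds $2$ with
probability $\beta(1-2\varepsilon)^{r+1}+O(\varepsilon)$, where the remainder
does not depend on $\beta$. Since $0<1-\tau<1/2$, for small $\varepsilon$ we can
choose $\beta\in(0,1/2)$ so that
\[
\P(e_{\T,d}\le1)=\tau-\varepsilon^2/2,\qquad
\P(e_{\T,d}\le2)=\tau+\varepsilon^2/2.
\]

Let $G$ be the symmetric event on which the following hold for every $k$:
\begin{enumerate}
\item[(i)] $F_k(-\infty,1]<\tau\le F_k(-\infty,2]$, so that $q_k=\up(F_k)$ lies
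in $(1,2]$;
\item[(ii)] if $\sigma_k=1$, at most a fraction $2(r+1)\varepsilon$ of the pairs
containing $k$ have error at most $2$.
\end{enumerate}
Given $S_k$ with $\sigma_k=1$, the fraction in (ii) has mean at most
$(r+1)\varepsilon$. Indeed, such an error requires either another domain of type
$-1$ in the pair or a value in $(1,2]$. Each fraction in (i) and (ii) changes by
at most $(r+1)/n$ when one sample other than $S_k$ is changed.

The bounded differences inequality \citep{McD} states that if a function of $n$
independent variables changes by at most $c$ when any one of them is changed,
then it deviates from its mean by $x$ or more with probability at most
$2\exp(-2x^2/(nc^2))$. With a union bound over $k$, this gives
$\P(G^c)=O(n^{-2})$.

On $G$ some domain has type $1$, by (i). Put $q=\max\{q_k:\sigma_k=1\}$ on $G$
and $q=3$ off $G$. This function is symmetric. Moreover, $e^*\le q_{n+1}$
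implies $e^*\le q$. This is immediate off $G$ or if $\sigma_{n+1}=1$, and in the
remaining case $e^*\notin(1,2]$ forces $e^*\le1<q$.

On $G$, take $k$ attaining the maximum and split the pairs according to whether
they contain $k$. The atoms of $F_k$ have mass at most $1/(n(n-1))$, so (ii)
gives
\[
H(-\infty,q]\le\frac{n-r}{n+1}\Big(\tau+\frac1{n(n-1)}\Big)
+\frac{r+1}{n+1}\cdot2(r+1)\varepsilon.
\]
Choose $\varepsilon$ with $2(r+1)^2\varepsilon<\delta$. Lemma~\ref{lem:swap} now
yields the one-sided assertion for large $n$. Reversing signs gives the same
bound for $\P(e^*\ge\lo)$. Since $\lo\le\up$, we have
$\P(e^*\in I_\tau)=\P(e^*\le\up)+\P(e^*\ge\lo)-1$, and the two-sided assertion
follows. \qed

\subsection{Proof of Proposition~\ref{prop:shift}}

Put $u=\tau+\varepsilon^3$ in the first family and $u=\tau-\varepsilon^3$ in the
second. Take $\varepsilon$ small enough that $\varepsilon^2<1-\tau$ and
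$(1-\tau)(1+\varepsilon)<u$.

A sample consists of a type, rare or common, and a number $X_d$. This number is
uniform on $(0,1)$ for a common domain and on $(u,u+1/n)$ for a rare one. Under
$\mu$ a domain is rare with probability $\varepsilon/n$. Let $\omega$ be
proportional to $\varepsilon n$ on rare domains and to $1$ on common ones, and
set
\[
e_{\T,d}=X_d+\sum_{i=1}^rn^{-i}X_{t_i}.
\]
Distinct pairs give distinct linear forms, so almost surely there are no ties.
Also $e_{\T,d}-X_d\to0$ uniformly as $n\to\infty$.

In this limit the number of rare domains in $\bM$ converges in law to a Poisson
variable $N$ with mean $\varepsilon$. Independently, the target is rare with
limiting probability $b=\varepsilon^2/(1+\varepsilon^2)$. If $m$ of the $n+1$
domains are rare, each of them has limiting weight
$\varepsilon/(1+m\varepsilon)$, and every other weight tends to zero. Hence
\[
1-\kappa'\to b\,\E\Big[\frac{\varepsilon}{1+(N+1)\varepsilon}\Big]
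=O(\varepsilon^3),\qquad
\kappa'-\kappa\to(1-b)\,
\E\Big[\frac{\varepsilon\mathbf 1\{N\ge1\}}{1+N\varepsilon}\Big]
=\varepsilon^2+O(\varepsilon^3).
\]
Together with $\eta\le1/n$, this proves the assertions about the constants.

Given $N$, the law of large numbers shows that $F^\omega_\bM$ converges weakly,
in probability, to
\[
\frac{\mathrm{Unif}(0,1)+N\varepsilon\,\delta_u}{1+N\varepsilon},
\]
where $\delta_u$ is the point mass at $u$. The limiting distribution function is
strictly increasing on $[0,1]$, so the quantiles converge in probability. If
$N=0$, then $\up\to\tau$. If $N\ge1$, then
$u<\tau(1+N\varepsilon)<u+N\varepsilon$, so $\up\to u$.

A common target therefore satisfies $e^*\le\up$ with limiting probability
$\tau+O(\varepsilon^3)$. For a rare target with $N=0$, the limiting probability
is $1$ if $u<\tau$ and $0$ if $u>\tau$. The event that the target is rare and
$N\ge1$ has probability $O(\varepsilon^3)$. Thus
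\[
\P(e^*\le\up)\approx(1-b)\tau+b\,\mathbf 1\{u<\tau\}.
\]
Since $1-b\approx\kappa$, both one-sided assertions follow.

Finally, $\lo\to\min\{(1-\tau)(1+N\varepsilon),u\}$. This minimum differs from
its first entry only when $N\ge2$, and then by at most $N\varepsilon$. Its mean
is therefore $(1-\tau)(1+\varepsilon^2)+O(\varepsilon^3)$. A rare target with
$N=0$ lies above $\lo$ in the limit, so
\[
\P(e^*<\lo)\approx(1-b)(1-\tau)(1+\varepsilon^2)=1-\tau.
\]
Subtracting this from $\P(e^*\le\up)$ gives the two-sided assertion. \qed

\begin{thebibliography}{9}

\bibitem[Andrews et~al.(2022)]{AFLLW}
Andrews, I., D.~Fudenberg, L.~Lei, A.~Liang, and C.~Wu (2022).
The transfer performance of economic models.
arXiv:2202.04796, revised version.

\bibitem[Angelopoulos et~al.(2024)]{CRC}
Angelopoulos, A.~N., S.~Bates, A.~Fisch, L.~Lei, and T.~Schuster (2024).
Conformal risk control.
\emph{International Conference on Learning Representations}.

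\bibitem[Bhattacharyya and Barber(2024)]{BB}
Bhattacharyya, A. and R.~F. Barber (2024).
Group-weighted conformal prediction. arXiv:2401.17452.

\bibitem[Choi(2026)]{Choi}
Choi, S. (2026).
Conformal prediction with stable measurement mechanisms. arXiv:2610.34204.

\bibitem[Dobriban and Yu(2023)]{DY}
Dobriban, E. and M.~Yu (2023).
SymmPI: Predictive inference for data with group symmetries. arXiv:2312.16160.

\bibitem[Lunde et~al.(2026)]{LYLZ}
Lunde, R., M.~Yang, E.~Levina, and J.~Zhu (2026).
Conformal prediction for dyadic regression under complex missingness.
arXiv:2606.11136.

\bibitem[McDiarmid(1989)]{McD}
McDiarmid, C. (1989).
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989}, 148--188. Cambridge University Press.

\bibitem[Tibshirani et~al.(2019)]{TBCR}
Tibshirani, R.~J., R.~F. Barber, E.~J. Cand\`es, and A.~Ramdas (2019).
Conformal prediction under covariate shift.
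\emph{Advances in Neural Information Processing Systems} 32.

\bibitem[Vovk et~al.(2005)]{VGS}
Vovk, V., A.~Gammerman, and G.~Shafer (2005).
\emph{Algorithmic Learning in a Random World}. Springer.

\end{thebibliography}
\end{document}
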